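\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\e{\epsilon}
\DeclareMathOperator{\ord}{ord}


\begin{document}

\title{Dimension Expanders and the Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lubotzky and
Zelmanov that explicit dimension expanders exist in every dimension
over every field of characteristic zero. We write down $18$ shift
operators on the polynomials of degree less than $n$ such that every
subspace $W$ of dimension at most $\frac n2$ satisfies
$\dim(W+TW)\ge\frac43\dim W$ for one of them, $T$. The proof compares
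the degree of one polynomial with the number of its zeros. A few more
lines show that two matrices suffice: the Pascal matrix and the shift
by $\lfloor \frac n2\rfloor$ places.
\end{abstract}

\maketitle

\section{Introduction}

In an expander graph, every set containing at most half of the
vertices grows by a fixed factor when its neighbours are added to it.
Barak, Impagliazzo, Shpilka and Wigderson proposed a linear version of
this property, in which sets become subspaces and edges become linear
maps (see [LZ]).

\begin{definition}
Linear maps $T_1,\dots,T_k$ of an $n$-dimensional vector space $V$
make $V$ an \emph{$\e$-dimension expander} if
\[
\dim(W+T_1W+\dots+T_kW)\ge(1+\e)\dim W
\]
whenever $W\le V$ and $\dim W\le\frac n2$.
\end{definition}

Wigderson asked for explicit examples with $k$ and $\e>0$ fixed and
$n$ unbounded. Lubotzky and Zelmanov [LZ, Theorem 1.2] found such
examples for all $n$ in characteristic zero. We reprove their theorem
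in the following more precise form.

\begin{theorem}
For every $n$ there are $k=18$ explicit $n\times n$ integer matrices
which make $F^n$ an $\e$-dimension expander with $\e=\frac13$, over
every field $F$ of characteristic zero. The same holds with $k=2$ and
$\e=\frac1{57}$.
\end{theorem}

We identify $F^n$ with the polynomials of degree less than $n$ and put
$h=\lfloor\frac n2\rfloor$. The $18$ maps are multiplication by
$(x-a)^h$ modulo $(x-a)^n$, for $a=1,\dots,18$. Such a map expands $W$
unless a large part of $W$ is divisible by $(x-a)^h$ (\S3). In that
case the Wronskian of $W$ has a zero of high order at $a$, and its
degree is too small for this to happen at $18$ points (\S2). This is
the whole argument, and no result from the literature is assumed.

Three approaches to explicit dimension expanders are known; see
[D, \S3] for a recent account. The one in [LZ] bounds the expansion by
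a Kazhdan constant of an adjoint representation. To cover every $n$,
it relies on Kassabov's expanding generators of the symmetric groups
[K]. The second works over all fields. It combines an observation of
Dvir and Shpilka [DS] with the monotone expanders of Bourgain and
Yehudayoff [BY], which come from a deep spectral gap theorem for
$SL_2(\mathbb R)$.

The third approach, due to Forbes and Guruswami [FG] and developed
further in [GRX], is the simplest previous proof we know and the
closest to ours. It first enlarges the ambient space by tensoring, and
then maps back to $F^n$ by a ``lossy rank condenser''. The condenser is
derived from the subspace designs of Guruswami and Kopparty [GK], which
are analysed with a folded Wronskian, and the parameters of the two
steps are then balanced. We owe two ideas to these papers. Bounding
intersections of subspaces by counting the zeros of a Wronskian comes
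from [GK], where the ordinary Wronskian is also used. Obtaining
expansion from a map that loses little rank, together with a
duplication, comes from [FG].

The simplification comes from reversing the order of the two steps. We
first cut the space in half, and the duplication then takes place
inside $F^n$, by a single nilpotent map. What makes this possible is
the inequality of Proposition 2.1. Unlike the estimate of [GK], it
remains effective when $W$ is as large as the half onto which it is
projected (Remark 2.3). The auxiliary space, the folding and the
balancing of parameters all disappear. The price is that our maps fail
in small positive characteristic (\S4), whereas those of [FG] work over
all sufficiently large fields.

\section{The Wronskian}

Let $F$ be a field of characteristic zero, let $V$ be the space of
polynomials in $F[x]$ of degree less than $n$, and let
$h=\lfloor\frac n2\rfloor$. For $a\in F$ put
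\[
H_a=\{f\in V : (x-a)^h \text{ divides } f\}.
\]

\begin{proposition}
Let $W\le V$ have dimension $m$, where $1\le m\le h$, and put
$d_a=\dim(W\cap H_a)$. Then, for every finite set $S\subset F$,
\[
\sum_{a\in S}d_a^{\,2}\le 2m^2 .
\]
In particular, among any $18$ points of $F$ there is one with
$d_a\le\frac m3$.
\end{proposition}

\begin{proof}
The Wronskian of a basis $f_1,\dots,f_m$ of $W$ is the polynomial
\[
\Delta=\det\big(f_i^{(j)}\big)_{1\le i\le m,\ 0\le j\le m-1}.
\]
A change of basis only multiplies it by a non-zero scalar. The entries
have degree at most $n-1\le 2h$, so $\deg\Delta\le 2hm$.

\begin{lemma}
$\Delta\ne0$, and $\ord_a\Delta\ge\frac hm\,d_a^{\,2}$ for every
$a\in F$.
\end{lemma}

\begin{proof}
Write $t=x-a$ and $d=d_a$. By Gaussian elimination we may choose the
basis so that $f_i=t^{r_i}+\cdots$ with $0\le r_1<\dots<r_m$, where
the dots stand for higher powers of $t$. Then
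\[
t^jf_i^{(j)}=r_i(r_i-1)\cdots(r_i-j+1)\,t^{r_i}+\cdots .
\]
The coefficient is a monic polynomial of degree $j$ in $r_i$, so column
operations turn the matrix of these coefficients into the Vandermonde
matrix $(r_i^{\,j})$. Therefore
\begin{equation}
t^{0+1+\dots+(m-1)}\Delta
=\prod_{i<l}(r_l-r_i)\cdot t^{r_1+\dots+r_m}+\cdots .
\end{equation}
The product is non-zero in $F$. Thus $\Delta\neq0$ and
$\ord_a\Delta=\sum_i(r_i-i+1)$.

The numbers $r_i-i+1$ are non-negative and non-decreasing in $i$. The
space $W\cap H_a$ is spanned by the $f_i$ with $r_i\ge h$, so these are
the last $d$ of the $f_i$. Hence each of the last $d$ numbers
$r_i-i+1$ is at least $h-(m-d)$, and
\[
\ord_a\Delta\ \ge\ d(h-m+d)\ \ge\ \frac hm\,d^2 ,
\]
the second inequality because $m(h-m+d)-hd=(h-m)(m-d)\ge0$.
\end{proof}

Counting the zeros of $\Delta$ now gives
$\frac hm\sum_{a\in S}d_a^{\,2}\le\deg\Delta\le 2hm$.
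\end{proof}

\begin{remark}
The computation (2.1) is classical. It underlies the Pl\"ucker formula
for linear series (see [EH]) and the proof of the Wronskian criterion
in [BD]. Guruswami and Kopparty [GK] use the bound
$\ord_a\Delta\ge d_a(h-m+1)$, which gives
$\sum d_a\le m(n-1)/(h-m+1)$. For $m=h$ this still allows $d_a=m$ at
$n-1$ points. Keeping $h-m+d_a$ in place of $h-m+1$ is what lets us
treat all $m\le\frac n2$ at once.
\end{remark}

\section{The shift operators and a proof of Theorem 1.2}

We keep the notation of \S2 and identify $V$ with $F^n$ by the basis
$1,x,\dots,x^{n-1}$. There is nothing to prove for $W=0$, so let
$1\le m=\dim W\le h$.

\medskip
\noindent{\bf 3.I} \ \ \emph{Eighteen maps.} For $a\in\mathbb Z$ define
$T_a:V\to V$ on the basis $(x-a)^i$, $0\le i<n$, by
\[
T_a(x-a)^i=
\begin{cases}
(x-a)^{i+h} & \text{if } i+h<n,\\
0 & \text{otherwise.}
\end{cases}
\]
The image of $T_a$ lies in $H_a$. So does its kernel, since $n-h\ge h$.
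Let $W'$ be a complement of $W\cap H_a$ in $W$. As $W'\cap H_a=0$, the
map $T_a$ is injective on $W'$ and $W'\cap T_aW'=0$. Hence
\begin{equation}
\dim(W+T_aW)\ \ge\ 2\dim W'\ =\ 2(m-d_a).
\end{equation}
By Proposition 2.1, some $a\in\{1,\dots,18\}$ has $d_a\le\frac m3$, and
then $\dim(W+T_aW)\ge\frac43m$. So $T_1,\dots,T_{18}$ make $V$ a
$\frac13$-dimension expander.

Their matrices are read off from
\[
T_a\,x^j=\sum_{0\le i\le j,\ i<n-h}\binom ji a^{j-i}(x-a)^{i+h}.
\]
The entries are integers with $O(n)$ digits and do not depend on $F$.
This proves the first assertion of Theorem 1.2, and with it the theorem
of Lubotzky and Zelmanov. \qed

\medskip

With $k\ge9$ points in place of $18$, the same proof gives
$\e=1-\sqrt{8/k}$.

\medskip
\noindent{\bf 3.II} \ \ \emph{Two maps.} Let $(Af)(x)=f(x+1)$ and
$B=T_0$. Their matrices are
\[
A=\left(\binom ji\right)_{0\le i,j<n},\qquad
B=\begin{pmatrix}0&0\\ I_{n-h}&0\end{pmatrix}.
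\]
Put $U=W+AW+BW$ and $\dim U=m+\delta$. By (3.1) we have
$d_0\ge\frac12(m-\delta)$. Since $A$ is invertible and $AH_{a+1}=H_a$,
we also have $d_{a+1}=\dim(AW\cap H_a)$. Both $W$ and $AW$ have
codimension $\delta$ in $U$, so both $d_a$ and $d_{a+1}$ lie between
$\dim(U\cap H_a)-\delta$ and $\dim(U\cap H_a)$. Thus
$|d_{a+1}-d_a|\le\delta$, and
\[
d_a\ \ge\ \frac{m-\delta}2-9\delta\ =\ \frac{m-19\delta}{2}
\qquad(a=-9,\dots,9).
\]
By Proposition 2.1 one of these $d_a$ is at most $\frac m3$. Hence
$\delta\ge\frac m{57}$, which is the second assertion of Theorem 1.2.
\qed

\medskip

\begin{remark}
The value $k=2$ is the least possible. Indeed, a single map $T$ has,
for every $m\le n$, an $m$-dimensional subspace $W$ with
$\dim(W+TW)\le m+1$. To see this, start from $W=0$ and repeatedly
replace $W$ by $W+Fv$, where $v\notin W$ is chosen with
$TW\subset W+Fv$. We have not tried to optimize $\e$. For the best
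constant, attained by generic matrices over an algebraically closed
field, see [R]; for random matrices over finite fields, see [JR].
\end{remark}

\section{Fields of positive characteristic}

We used the characteristic only twice: to know that the product in
(2.1) is non-zero, and that the integers $a$ chosen in \S3 are distinct
in $F$. Suppose now that $F$ has characteristic $p>0$.

\medskip
\noindent{\bf 4.I} \ \ If $p\ge\max(n,19)$, both facts remain true,
since $0<r_l-r_i<n$. So the matrices of \S3 make $F^n$ a dimension
expander with the same constants.

\medskip
\noindent{\bf 4.II} \ \ Some such restriction is needed. Let $2p$
divide $n$ and take $W=V\cap F[x^p]$, which has dimension
$\frac np\le\frac n2$. For every $a$, this space is spanned by the
powers $(x-a)^{pi}$ with $pi<n$. As $p$ divides $h$, it is invariant
under $A$ and under every $T_a$. Over a fixed finite field, we know of
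no explicit construction that avoids the monotone expanders of [BY].

\end{document}
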